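\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ERisk}{ERisk}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SSG}{\mathsf{SSG}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\ExpDet}{\mathsf{ExpDet}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Bell}{\mathcal{B}}
\newcommand{\ws}[1]{\langle #1\rangle}

\title{The Complexity of Entropic Risk in Turn-Based Stochastic Games}
\author{Claude}
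\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baier, Chatterjee, Meggendorfer and Piribauer introduced turn-based stochastic
games whose objective is the \emph{entropic risk} of the total reward.
The best known bounds for the threshold problem are $\exists\mathbb R$ for
rational inputs and exponential time for base $e$ with a fixed aversion factor.
We show that finding optimal strategies is polynomial-time equivalent to two
separate tasks: solving simple stochastic games, and finding the sign of a
determinant whose entries are sums of exponentials.
The second task reduces to $\PosSLP$, without any number-theoretic hypothesis.
For base $e$ or an algebraic base, and with all numbers in binary, the threshold
problem is therefore in $\Ptime^{\PosSLP}$ for Markov decision processes and in
$\Ptime^{\SSG,\PosSLP}$ for games.
For base $2$ and integer rewards we determine its complexity up to Turing
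reductions; already for acyclic Markov chains it is as hard as symbolic
determinant identity testing.
Finally, approximating the optimal value takes polynomial time in Markov decision
processes and is equivalent to solving simple stochastic games in general.
Previously, only pseudo-polynomial reductions were known.
\end{abstract}

\section{Introduction}

\noindent\textbf{Stochastic Games and Risk.}
Markov chains (MCs), Markov decision processes (MDPs) and turn-based stochastic
games (SGs) model a random process controlled by zero, one or two players.
A player who maximizes the expected total reward is indifferent to how that
reward is spread.
A cautious player may instead maximize the \emph{entropic risk}
$-\frac1\gamma\log_b\mathbb E[b^{-\gamma X}]$ of the total reward $X$, which
gives more weight to low outcomes as the aversion factor $\gamma$ grows.

\smallskip\noindent\textbf{Known Bounds.}
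Baier, Chatterjee, Meggendorfer and Piribauer~\cite{BCMP} showed that memoryless
deterministic strategies are optimal for this objective.
They studied the problem of comparing the optimal value with a threshold.
It is decidable under Schanuel's conjecture, lies in $\exists\mathbb R$ for
rational inputs, and lies in $\NP\cap\coNP$ if, in addition, the rewards,
$\gamma$ and the threshold are unary.
Gallego-Hern\'andez and Mansutti~\cite{GM} removed the conjecture for rational
probabilities, rewards and threshold.
They obtained exponential time when $b$ is $e$ or algebraic and $\gamma$ is a
fixed algebraic number.

\smallskip\noindent\textbf{Gaps.}
These results leave three gaps.
\begin{enumerate}
\item For binary rewards, the bounds for MCs are no better than those for games.
Whether MCs can be handled more efficiently than through $\exists\mathbb R$ is
posed as an open question in~\cite{BCMP}.
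\item The only lower bound is inherited from reachability games. It says nothing
about the cost of exponentiation.
\item The approximation algorithm of~\cite{BCMP} is pseudo-polynomial in the
rewards and in $\gamma$, even for MCs.
\end{enumerate}

\noindent\textbf{Separating the Game from the Numbers.}
The utilities of two strategies can agree in exponentially many bits, so a single
rounding of the game does not preserve optimal strategies.
We instead round the \emph{error} of the current strategies, after magnifying it.
This gives an ordinary game with short rational data.
Solving that game excludes at least one further action from all later strategies,
so linearly many rounds suffice.
High precision is needed only to evaluate fixed Markov chains.

\subsection{Our results}
Let $\SSG$ be the value problem for simple stochastic games.
Let $\PosSLP$ be the problem of deciding whether an arithmetic circuit computes a
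positive integer.
Let $\ExpDet$ be the sign problem for determinants whose entries are sums of terms
$c\,b^{-\gamma\rho}$.
We allow $b$ to be $e$ or algebraic and $\gamma$ to be algebraic, both as part of
the input.
Probabilities, rewards and the threshold are rational and written in binary.
Table~\ref{tbl} gives an overview.

\begin{enumerate}
\item \emph{Exact Computation.}
Optimal strategies can be computed, and the threshold problem decided, in
polynomial time with oracles for $\SSG$ and $\ExpDet$
(Theorem~\ref{thm:reduction}). MDPs need only the second oracle.
Moreover, $\ExpDet\in\Ptime^{\PosSLP}$ (Theorem~\ref{thm:expdet}).
This improves the bounds of both~\cite{BCMP} and~\cite{GM}, and answers the
question about MCs.
If the rewards and the threshold are unary, no $\PosSLP$ oracle is needed, even
for $b=e$ and binary $\gamma$.

\item \emph{Lower Bounds.}
Both $\SSG$ and $\ExpDet$ reduce to computing optimal strategies.
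For $b=2$, $\gamma=1$ and integer rewards, the corresponding statement holds for
the threshold problem (Theorem~\ref{thm:lower}).
As a consequence, membership in $\NP$ for acyclic MCs would put symbolic
determinant identity testing into $\NP$.

\item \emph{Approximate Computation.}
The optimal value can be approximated within $\varepsilon$ in time polynomial in
the input length and $\log(1/\varepsilon)$.
Games need an $\SSG$ oracle, and MDPs need none (Theorem~\ref{thm:approx}).
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Results of this paper. Here $\equiv$ is polynomial-time Turing
equivalence and $\oplus$ joins two oracles. Standard, dyadic and unary instances
are introduced in Definition~\ref{def:inst}.}\label{tbl}
\smallskip
\begin{tabular}{lccccc}
\toprule
&\multicolumn{3}{c}{threshold problem}&optimal&approxi-\\
\cmidrule(lr){2-4}
&standard&dyadic&unary&strategies&mation\\
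\midrule
SGs&in $\Ptime^{\SSG,\PosSLP}$&$\equiv\SSG\oplus\ExpDet_2$&$\equiv\SSG$&
$\equiv\SSG\oplus\ExpDet$&$\equiv\SSG$\\
MDPs&in $\Ptime^{\PosSLP}$&$\equiv\ExpDet_2$&in $\Ptime$&$\equiv\ExpDet$&poly.\ time\\
MCs&in $\Ptime^{\PosSLP}$&$\equiv\ExpDet_2$&in $\Ptime$&--&poly.\ time\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}
The closest works are~\cite{BCMP} and~\cite{GM}.
From the first we take the view of exponential utility as a reachability
probability, and the reduction from reachability games.
The second already uses transcendence measures to decide signs of polynomials.
Products of explicitly given rational factors are studied in~\cite{BCMP25}; our
factors have exponential length or are irrational.
The limit of infinite risk aversion, which appears in our approximation
algorithm, is studied in~\cite{BHT}.

Several of our techniques have established sources.
Using rounded problems to solve an exact one goes back to Tardos~\cite{Tardos},
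and magnifying the residual is the method of iterative refinement~\cite{GSW}.
Measuring progress by excluded actions is due to Ye~\cite{Ye} and, for games, to
Hansen, Miltersen and Zwick~\cite{HMZ}.
Our games are not discounted and may contain cycles of reward zero, which needs
an additional argument.
Allender et al.~\cite{ABKM} eliminate fixed constants from real machines by
combining separation bounds with quadratically convergent approximations.
We need a version in which the constant depends on the input, and use the
arithmetic-geometric mean as in~\cite{Brent,Newman}.
Our approximation algorithm uses potentials and scaling, as is common for
shortest paths.

Recent preprints improve the bounds for both oracles.
They solve $\SSG$ in quasi-polynomial time~\cite{OAI,SF}, and place
$\exists\mathbb R$ in the counting hierarchy~\cite{Meiburg,OAI2}.
In particular, \cite{Meiburg} gives
$\exists\mathbb R\subseteq\mathsf{BPP}^{\mathsf C_3\mathsf P}$ and
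$\PosSLP\in\mathsf{BPP}^{\mathsf{PP}}$.
The bibliography of~\cite{Dec26} also lists announcements of polynomial-time
algorithms for $\ell_\infty$-contractions and of strongly polynomial linear
programming, which we have not examined.
The first would remove the $\SSG$ oracle from all our statements.
The second may give another route to part of our upper bound for MDPs.
None of our proofs depends on these preprints.

\section{Preliminaries}

\paragraph*{Markov Chains, MDPs, and Stochastic Games}
An SG has a finite state set $S$, partitioned into Maximizer and Minimizer states.
Each state $s$ has a finite non-empty set $A(s)$ of actions, and each $a\in A(s)$
has a distribution $\Delta(s,a,\cdot)$ on $S$.
In an MDP only one player has choices, and in an MC neither has.
We write $n$ for the number of states, $m$ for the number of state-action pairs,
and $p$ for the least positive transition probability.
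A reward function $r\colon S\to\mathbb R_{\ge0}$ gives the play $s_0s_1\dots$ the
total reward $\TR=\sum_{i\ge0}r(s_i)$.

A \emph{memoryless deterministic (MD)} strategy fixes one action in each state of
its player. A \emph{profile} $\pi=(\sigma,\tau)$ consists of a Maximizer strategy
$\sigma$ and a Minimizer strategy $\tau$.
All norms are maximum norms or the induced matrix norms.

\begin{fact}[\cite{LL,Condon}]\label{fact:reach}
A reachability game with real transition probabilities is determined, and both
players have MD strategies that are optimal from every state.
Its value is the least fixed point of its optimality equations in $[0,1]^S$.
\end{fact}

\paragraph*{Oracles}
The problem $\SSG$ asks whether the value of a simple stochastic game is at least
$1/2$. It lies in $\NP\cap\coNP$~\cite{Condon}.

\begin{fact}[\cite{AM,Puterman}]\label{fact:ssg}
With an $\SSG$ oracle, one can compute in polynomial time the values and optimal
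MD strategies of turn-based reachability games and discounted games with binary
rational data, including the discount factor.
For MDPs, linear programming does this without an oracle.
\end{fact}

A \emph{real algorithm} performs $+,-,\times,\div$ and comparisons at unit cost,
and uses only rational constants.

\begin{fact}[\cite{ABKM}]\label{fact:bss}
A language of bit strings is decided by a polynomial-time real algorithm if and
only if it lies in $\Ptime^{\PosSLP}$.
Moreover, $\PosSLP$ lies in the counting hierarchy.
\end{fact}

\section{Entropic Risk}
Fix a base $b>1$ and a factor $\gamma>0$, and put $\lambda=\gamma\ln b$.
The \emph{utility} of a profile $\pi$ from state $s$ is
$U^\pi(s)=\mathbb E^\pi_s[e^{-\lambda\TR}]$.
Its entropic risk is $-\frac1\lambda\ln U^\pi(s)\in[0,\infty]$.
Thus \emph{Maximizer minimizes the utility}. The optimal values are
\[
U(s)=\inf_\sigma\sup_\tau U^{\sigma,\tau}(s),\qquad
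\ERisk^*(s)=-\tfrac1\lambda\ln U(s).
\]
\begin{framed}\noindent
\textbf{Threshold problem:} For an SG with rewards, a state $\hat s$, and numbers
$b,\gamma,t$, is $\ERisk^*(\hat s)\ge t$? Equivalently, is
$U(\hat s)\le e^{-\lambda t}$?
\end{framed}
We assume $t\ge0$, since the answer is otherwise yes.

\begin{definition}\label{def:inst}
In a \emph{standard instance}, the probabilities, the rewards and $t$ are rationals
in binary, $\gamma$ is real algebraic, and $b$ is $e$ or real algebraic.
An algebraic number is given by the binary coefficient list of its minimal
polynomial and an isolating interval.
A standard instance is
\begin{itemize}
\item \emph{dyadic} if $b=2$, $\gamma=1$, and the rewards and $t$ are integers;
\item \emph{unary} if the rewards are integers in unary and $t$ is a fraction of
integers in unary.
\end{itemize}
\end{definition}
Standard instances include the algebraic instances of~\cite{BCMP} and the
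instances of~\cite{GM}.
Unary instances include the small algebraic instances of~\cite{BCMP}.
All instances below are standard unless stated otherwise, and $\poly$ denotes a
polynomial in the input length.
The usual root bounds give $2^{-\poly}\le\lambda\le2^{\poly}$, and $k$ bits of
$\lambda$ can be computed in time polynomial in $k$ and the input length.

\begin{example}
Let $b=2$ and $\gamma=t=1$.
One action yields total reward $1$. Another yields $0$ or $R$, each with
probability $\frac12$.
Their utilities are $\frac12$ and $\frac12+2^{-R-1}$, so only the first meets the
threshold.
They agree in about $R$ bits, although the input has length $O(\log R)$.
\end{example}

An \emph{exponential sum} is an expression $\sum_jc_jb^{-\gamma\rho_j}$ with
$c_j\in\mathbb Q$ and $\rho_j\in\mathbb Q_{\ge0}$ in binary.
\begin{framed}\noindent
\textbf{$\ExpDet$:} For $b,\gamma$ as in Definition~\ref{def:inst} and a square
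matrix of exponential sums, is the determinant at most $0$?
\end{framed}
Negating a row shows that two queries determine the sign.
We write $\ExpDet_2$ for the case where $b=2$, $\gamma=1$ and all $\rho_j$ are
integers.

\section{Basic Properties}\label{sec:basic}
This section prepares the error estimates used by the exact algorithm.
Proofs that are not given here are in Appendix~\ref{app:basic}.

\subsection{Reduction to Reachability}
Put $W(s,a,s')=e^{-\lambda r(s)}\Delta(s,a,s')$ and
$W(s,a)\ws f=\sum_{s'}W(s,a,s')f(s')$.
Regard $W$ as a transition function that sends the missing probability to a new
sink. Under any profile, the probability of avoiding the sink forever is the
utility. Hence $1-U$ is the value of the game in which Maximizer tries to reach the
sink.\footnote{The reduction in the arXiv version of~\cite{BCMP} instead lets
Maximizer avoid a set of states of value zero. We use the sink because a self-loop
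of reward zero can avoid that set and still have utility $1$.}
By Fact~\ref{fact:reach}, there is an optimal MD profile
$\pi^*=(\sigma^*,\tau^*)$, which we fix.
Also, $U$ is the \emph{greatest} fixed point in $[0,1]^S$ of
\[
(\Bell f)(s)=\opt_{a\in A(s)}W(s,a)\ws f .
\]
Here and below, $\opt$ is $\min$ at Maximizer states and $\max$ at Minimizer
states. As $U=U^{\pi^*}$, the actions of $\pi^*$ attain the optimum in $\Bell U$.

\subsection{Proper Strategies}
Let $Z$ be the largest set of zero-reward states with the following property:
every action at a Maximizer state of $Z$, and some action at each Minimizer state
of $Z$, has all successors in $Z$.
Then $U=1$ on $Z$.
From now on, profiles are MD and $T=S\setminus Z$.
We assume $T\ne\emptyset$, since the game is otherwise trivial.
Let $W_\pi$ be the $T\times T$ matrix with entries $W(s,\pi(s),s')$.

\begin{definition}
An MD strategy $\sigma$ of Maximizer is \emph{proper} if, for every MD strategy
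$\tau$, no non-empty set of zero-reward states in $T$ is closed under
$(\sigma,\tau)$. A profile is proper if its Maximizer strategy is.
\end{definition}

\begin{lemma}\label{lem:proper}
The strategy $\sigma^*$ is proper.
In polynomial time one can compute $Z$, a proper strategy, and an integer $K\ge1$
such that $\|\sum_{j\ge0}W_\pi^j\|\le K$ for all proper $\pi$.
\end{lemma}

\subsection{Residuals}
For $f\colon S\to\mathbb R$ and $s\in T$, let $c_f(s,a)=W(s,a)\ws f-f(s)$.
For a proper profile $\pi$, let $u^\pi$ be the unique function that equals $1$ on
$Z$ and satisfies $c_{u^\pi}(s,\pi(s))=0$ on $T$.
Write $c^\pi=c_{u^\pi}$ and $c^*=c_U$.
Then $c^*\ge0$ at Maximizer states, $c^*\le0$ at Minimizer states, and $c^*=0$ on
the actions of $\pi^*$.

We measure the error of $\pi$ in two ways.
The \emph{violation} $\nu(\pi)\ge0$ is the largest of the numbers $-c^\pi(s,a)$ at
Maximizer states of $T$ and $c^\pi(s,a)$ at Minimizer states of $T$.
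The second measure is used only in the analysis:
\[
\Gamma(\pi)=\max_{s\in T}|c^*(s,\pi(s))| .
\]

\begin{lemma}\label{lem:residual}
For every proper profile $\pi$,
\[
\tfrac12\nu(\pi)\le\|u^\pi-U\|\le K\min\{\nu(\pi),\Gamma(\pi)\}.
\]
If $\nu(\pi)=0$ and Minimizer's actions on $Z$ keep the play in $Z$, then both
strategies in $\pi$ are optimal.
\end{lemma}

\begin{lemma}\label{lem:query}
Let $\pi$ be proper, and let $\ell_0$ and $\ell_s$, $s\in T$, be exponential sums.
The sign of $\ell_0+\sum_{s\in T}\ell_su^\pi(s)$ can be found with two queries to
$\ExpDet$.
\end{lemma}
\begin{proof}
On $T$ we have $u^\pi=(I-W_\pi)^{-1}w$, where
$w(s)=\sum_{s'\in Z}W(s,\pi(s),s')$. By the Schur complement formula,
\[
\det\begin{pmatrix}I-W_\pi&w\\-\ell^{\mathsf T}&\ell_0\end{pmatrix}
=\det(I-W_\pi)\Bigl(\ell_0+\sum_{s\in T}\ell_su^\pi(s)\Bigr).
\]
The spectral radius of $W_\pi$ is less than $1$.
So $\det(I-zW_\pi)$ has no zero for $z\in[0,1]$, and is positive at $z=1$.
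\end{proof}

\section{Exact Computation}\label{sec:exact}

\subsection{Refining a Profile}
The next lemma is the main step. Its auxiliary game has polynomial size however
small $\nu(\pi)$ is.

\begin{lemma}\label{lem:refine}
Given a proper profile $\pi$ with $\nu(\pi)>0$, one can compute a proper profile
$\pi'$ with $\Gamma(\pi')<\Gamma(\pi)$.
This takes polynomial time, queries to $\ExpDet$, and the solution of one
discounted game with rational data. If the input is an MDP, so is that game.
\end{lemma}
\begin{proof}
Write $\nu=\nu(\pi)$, and put $\eta=1/(16K^2)$ and $\delta=\eta/(4K)$.

\smallskip\noindent\emph{The auxiliary game.}
By Lemma~\ref{lem:query}, we can find the sign of any rational linear combination
of the numbers $c^\pi(s,a)$.
We first find a pair $(s,a)$ that attains $\nu$. We then compute the sets
\[
A'(s)=\{a\in A(s):|c^\pi(s,a)|\le3K\nu\},\qquad s\in T .
\]
Lemma~\ref{lem:residual} gives $|c^\pi-c^*|\le2\|u^\pi-U\|\le2K\nu$.
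Hence $\pi^*(s)\in A'(s)$.
At a Minimizer state, $c^\pi\le\nu$, so an action outside $A'(s)$ has
$c^\pi(s,a)<-3K\nu$. Therefore
\begin{equation}\label{eq:deleted}
c^*(s,a)<-K\nu\qquad\text{for Minimizer states $s$ and }a\notin A'(s).
\end{equation}
By binary search with $O(\log K)$ sign queries per action, compute rationals
$\tilde c(s,a)$, $a\in A'(s)$, with
\[
|\tilde c(s,a)-c^\pi(s,a)/\nu-2\eta|\le\eta/2 .
\]
The offset $2\eta$ charges Maximizer a small cost for every step. It will keep the
new strategy proper.
Also compute rationals $q(s)\ge0$ with $0\le e^{-\lambda r(s)}-q(s)\le\delta$, and
set
\[
\tilde W(s,a,s')=(1-\delta)\,q(s)\,\Delta(s,a,s')\qquad(s,s'\in T).
\]
On $T$ we have $0\le\tilde W\le W$, and each row of $W-\tilde W$ has sum at most
$2\delta$. The numbers $\tilde c$ and $\tilde W$ have polynomially many bits.

Consider the game on $T$ with actions $A'$, costs $\tilde c$ and weights
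$\tilde W$, in which Maximizer minimizes the cost.
After adding a cost-free sink, it is a discounted game with factor $1-\delta$.
Its value $\tilde y$ is the unique solution of
\[
\tilde y(s)=\opt_{a\in A'(s)}\bigl(\tilde c(s,a)+\tilde W(s,a)\ws{\tilde y}\bigr).
\]
Let $\pi'=(\sigma',\tau')$ choose actions that attain these optima, and let it be
arbitrary on $Z$.

\smallskip\noindent\emph{Accuracy.}
Put $y=(U-u^\pi)/\nu$. Then $y=0$ on $Z$, $\|y\|\le K$, and
\[
c^*(s,a)/\nu=c^\pi(s,a)/\nu+W(s,a)\ws y-y(s).
\]
Since $2\delta K=\eta/2$, it follows that for $a\in A'(s)$
\[
\tilde c(s,a)+\tilde W(s,a)\ws y-y(s)=c^*(s,a)/\nu+\xi(s,a),
\qquad \eta\le\xi(s,a)\le3\eta .
\]
So $z=\tilde y-y$ satisfies
\begin{equation}\label{eq:z}
z(s)=\opt_{a\in A'(s)}\bigl(c^*(s,a)/\nu+\xi(s,a)+\tilde W(s,a)\ws z\bigr),
\end{equation}
and $\pi'$ attains these optima as well.
In other words, $z$ is the value of the discounted game with costs $c^*/\nu+\xi$.
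Both $\sigma^*$ and $\tau^*$ are available in this game.
If Minimizer plays $\tau^*$, every cost incurred is positive.
If Maximizer plays $\sigma^*$, every cost incurred is at most $3\eta$.
As $\sigma^*$ is proper and $\tilde W\le W$, Lemma~\ref{lem:proper} gives
\begin{equation}\label{eq:zbound}
0\le z\le3\eta K .
\end{equation}
Evaluating \eqref{eq:z} at $\pi'(s)$ now yields
$|c^*(s,\pi'(s))|/\nu\le3\eta K+3\eta\le6\eta K$.
By Lemma~\ref{lem:residual}, $0<\nu\le2K\,\Gamma(\pi)$. Hence
\[
\Gamma(\pi')\le12\eta K^2\,\Gamma(\pi)=\tfrac34\Gamma(\pi)<\Gamma(\pi).
\]

\noindent\emph{Properness.}
Extend $z$ by $0$ on $Z$ and put $f=U+\nu z$. Then
\[
c_f(s,a)/\nu=c^*(s,a)/\nu+W(s,a)\ws z-z(s).
\]
Suppose that $s$ is a Maximizer state and $a=\sigma'(s)$, or that $s$ is a
Minimizer state and $a\in A'(s)$.
Then \eqref{eq:z} and \eqref{eq:zbound} give
\[
c_f(s,a)/\nu\le-\eta+2\delta\cdot3\eta K=-\eta+\tfrac32\eta^2<0 .
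\]
For the other Minimizer actions, \eqref{eq:deleted} and \eqref{eq:zbound} give
$c_f(s,a)/\nu<-K+3\eta K<0$.
So $c_f<0$ on every action used in $T$ by a profile $(\sigma',\tau)$.

Suppose a non-empty set $C\subseteq T$ of zero-reward states were closed under such
a profile.
Then $W$ is stochastic on $C$, and $c_f\ge0$ at a state of $C$ where $f$ is
smallest. This is a contradiction, so $\sigma'$ is proper.
\end{proof}

\begin{theorem}\label{thm:reduction}
With oracles for $\SSG$ and $\ExpDet$, one can compute optimal MD strategies for
both players and decide the threshold problem in polynomial time.
For MDPs and MCs, the $\SSG$ oracle is not needed.
All queries to $\ExpDet$ use the given $b$ and $\gamma$, and each exponent $\rho_j$
in them is $0$, a reward, or $t$.
\end{theorem}
\begin{proof}
Start from the proper strategy of Lemma~\ref{lem:proper} and any MD strategy of
Minimizer.
Apply Lemma~\ref{lem:refine} while $\nu(\pi)>0$, solving each auxiliary game by
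Fact~\ref{fact:ssg}.
The measure $\Gamma$ decreases strictly, and it takes its values among the at most
$m$ numbers $|c^*(s,a)|$. So there are at most $m$ rounds.
Only a profile is passed from one round to the next, so bit lengths do not grow.

At the end, let Minimizer stay in $Z$.
By Lemma~\ref{lem:residual}, $\pi$ is optimal and $u^\pi=U$.
Finally, Lemma~\ref{lem:query} gives the sign of $u^\pi(\hat s)-b^{-\gamma t}$.
\end{proof}

\subsection{Signs of Exponential Determinants}\label{sec:sign}
Take an instance of $\ExpDet$. Let $D$ be the least common denominator of its
exponents, and put $\mu=\lambda/D$ and $x=e^{-\mu}$.
After the rows are multiplied by positive integers, the determinant is $F(x)$ for a
polynomial $F\in\mathbb Z[X]$.
From the matrix we can read off integers $d\le2^{\poly}$ and $H\le\poly$ such that
$\deg F\le d$ and the absolute values of the coefficients of $F$ sum to at most
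$2^H$.
The next two lemmas are proved in Appendix~\ref{app:sign}.

\begin{lemma}\label{lem:sep}
There is an absolute constant $C$ such that $F(x)=0$ or
$|F(x)|\ge\exp(-(N+d+H+\mu)^C)$, where $N\ge2$ bounds the encoding lengths of $b$,
$\gamma$ and $D$.
\end{lemma}

\begin{lemma}\label{lem:agm}
Given $k$, a real algorithm computes $y\in[0,1]$ with $|y-x|\le2^{-2^k}$ in a number
of steps polynomial in $k$ and the input length.
\end{lemma}

\begin{theorem}\label{thm:expdet}
$\ExpDet$ lies in $\Ptime^{\PosSLP}$.
It is decidable in polynomial time on instances in which the integers $D\rho_j$ are
polynomially bounded.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sep}, there is $j\le\poly$ such that $F(x)=0$ or
$|F(x)|\ge\omega$, where $\omega=2^{-2^j}$.
The number $\omega$ is obtained by $j$ squarings.
On $[0,1]$ we have $|F'|\le d\,2^H$.
So Lemma~\ref{lem:agm}, with some $k\le\poly$, gives $y$ with
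$|F(y)-F(x)|<\omega/2$.
Evaluate $F(y)$ by repeated squaring and Gaussian elimination.
Then $F(x)\le0$ if and only if $F(y)<\omega/2$, and Fact~\ref{fact:bss} applies.

For the second claim, we have $d\le\poly$ and can compute $F$ explicitly by
interpolation. Assume $F\ne0$.
An approximation of $\mu$ establishes that $\mu\ge H+1$ or that $\mu\le H+2$.
In the first case $2^Hx<1$, so $F(x)$ has the sign of the lowest non-zero
coefficient of $F$.
In the second case the bound of Lemma~\ref{lem:sep} is $2^{-\poly}$, so
polynomially many bits of $x$ suffice.
\end{proof}

\subsection{The Threshold Problem}
\begin{corollary}\label{cor:main}
The threshold problem for standard instances lies in $\Ptime^{\PosSLP}$ for MDPs
and MCs. For SGs it lies in
\[
\Ptime^{\SSG,\PosSLP}\subseteq\NP^{\PosSLP}\cap\coNP^{\PosSLP},
\]
and hence in the counting hierarchy.
For unary instances it lies in $\Ptime$ for MDPs and MCs, and in
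$\Ptime^{\SSG}\subseteq\NP\cap\coNP$ for SGs.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:reduction} and~\ref{thm:expdet}.
For unary instances, $D$ divides the denominator of $t$, so the second part of
Theorem~\ref{thm:expdet} applies.
Answers of the $\SSG$ oracle can be guessed together with certificates.
\end{proof}
Since $\NP^{\PosSLP}\subseteq\exists\mathbb R$, this contains the
$\exists\mathbb R$ bound of~\cite{BCMP} and extends it to $b=e$.
With~\cite{OAI,SF}, the threshold problem for games is decidable in
quasi-polynomial time with a $\PosSLP$ oracle.
With~\cite{Meiburg}, it lies in $\mathsf{BPP}^{\mathsf{PP}}$.

\begin{remark}
For $b=e$, the problem stays decidable if the probabilities, the rewards and $t$
are real algebraic.
Search all proper profiles for one with $\nu(\pi)=0$.
The determinants of Lemma~\ref{lem:query} expand to sums $\sum_jc_je^{\alpha_j}$
with algebraic $c_j$ and distinct algebraic $\alpha_j$.
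By the Lindemann--Weierstrass theorem, such a sum is zero only if all $c_j$ are.
Otherwise numerical evaluation finds its sign.
We claim no complexity bound in this case.
\end{remark}

\section{Lower Bounds}\label{sec:lower}
We now show that the two oracles of Theorem~\ref{thm:reduction} are necessary.
Call an MC \emph{acyclic} if its only cycles are the loops at absorbing states.

A \emph{program} is an acyclic multigraph with a source and a sink, whose edges
carry labels $c\,b^{-\gamma\rho}$ with $c\in\mathbb Q$ and
$\rho\in\mathbb Q_{\ge0}$.
Its value is the sum, over all source-sink paths, of the product of the labels.
It is \emph{positive} if all $c$ are positive.
Parallel and series composition give sums and products.

\begin{lemma}\label{lem:program}
From a positive program with value $P$, one can construct in polynomial time an
integer $k\le\poly$ and an acyclic MC with utility $2^{-k}P$.
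Its rewards are $0$, $1$ and the exponents of the program.
\end{lemma}
\begin{proof}
Subdivide edges, using the label $1$, until all source-sink paths have the same
length $l$.
Choose $j$ such that the coefficients leaving each vertex sum to at most $2^j$.
Vertices become states of reward $0$, and the sink is absorbing.
An edge labelled $c\,b^{-\gamma\rho}$ becomes a transition of probability $c/2^j$ to
a new state of reward $\rho$, which moves on to the head of the edge.
The remaining probability goes to an absorbing state of reward $1$, whose utility
is $0$. Take $k=jl$.
\end{proof}

\begin{theorem}\label{thm:lower}
The following hold for polynomial-time Turing reductions.
\begin{enumerate}
\item[(a)] Computing optimal MD strategies is equivalent to $\ExpDet$ for MDPs, and
to $\SSG\oplus\ExpDet$ for SGs.
\item[(b)] The threshold problem for dyadic instances is equivalent to $\ExpDet_2$
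for MCs and MDPs, and to $\SSG\oplus\ExpDet_2$ for SGs.
Moreover, $\ExpDet_2$ many-one reduces to it for acyclic MCs.
\item[(c)] The threshold problem for unary instances of SGs is equivalent to $\SSG$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{thm:reduction} and Corollary~\ref{cor:main}.

\smallskip\noindent\emph{Hardness for $\SSG$.}
As in~\cite{BCMP}, give the absorbing target of a simple stochastic game reward $1$
and all other states reward $0$.
The utility of each profile is then its probability of missing the target.
So the two games have the same optimal strategies, and these determine the value.
For $b=2$ and $\gamma=1$, the value is at least $\frac12$ if and only if
$\ERisk^*\ge1$.

\smallskip\noindent\emph{From $\ExpDet$ to strategies.}
Let $M$ be a matrix of exponential sums.
Mahajan and Vinay~\cite{MV} construct in polynomial time an acyclic graph, labelled
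by entries of $M$ and signs, whose path sum is $\det M$.
Replace each entry by parallel edges, one for each term, and double the vertices to
record the sign of the path so far.
This gives positive programs with values $P_+$ and $P_-$ such that
$\det M=P_+-P_-$.

By Lemma~\ref{lem:sep}, we can compute an integer $\rho$ of polynomial length such
that $\det M=0$ or $|\det M|>b^{-\gamma\rho}$.
Apply Lemma~\ref{lem:program} to $P_+$ and to $P_-+b^{-\gamma\rho}$.
Adding coin flips, we may assume that $k$ is the same in both chains.
Let Maximizer choose between the two chains.
Their utilities differ, and the first is smaller exactly if $\det M\le0$.
So an optimal strategy decides the instance.

\smallskip\noindent\emph{From $\ExpDet_2$ to the threshold problem.}
The obstacle is that an MC cannot subtract. In base $2$, however, we can take
complements. For integers $i\ge0$ and $\rho\ge1$,
\[
1-2^{-2^i}=\tfrac12\prod_{j<i}\bigl(1+2^{-2^j}\bigr),\qquad
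1-2^{-\rho}=\sum_{i:\ \text{bit $i$ of $\rho$ is }1}
2^{-(\rho\bmod2^i)}\bigl(1-2^{-2^i}\bigr).
\]
Both identities telescope.
So $1-2^{-\rho}$ has a positive program of size polynomial in $\log\rho$.

Take the acyclic MC for $P_-$, with transition probabilities $\Delta(s,s')$, and let
$v=1-U$. At its absorbing states, $v$ is $0$ or $1$. At all other states,
\[
v(s)=\bigl(1-2^{-r(s)}\bigr)+2^{-r(s)}\sum_{s'}\Delta(s,s')\,v(s').
\]
These equations define a positive program of polynomial size for $1-2^{-k}P_-$,
with one vertex for each state and one subprogram for each non-zero term
$1-2^{-r(s)}$.
Adding $2^{-k}P_+$ gives a positive program for $1+2^{-k}\det M$.
Lemma~\ref{lem:program} turns it into an acyclic MC with utility
$2^{-k'}(1+2^{-k}\det M)$.
Its entropic risk is at least $k'$ if and only if $\det M\le0$.
\end{proof}

\emph{Symbolic determinant identity testing} (SDIT) asks, for $l\times l$ integer
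matrices $A_0,\dots,A_k$, whether $\det(A_0+\sum_iy_iA_i)$ is the zero polynomial.
To our knowledge it is not known to lie in $\NP$.
See~\cite{KI} for the connection between such derandomization and circuit lower
bounds.

\begin{corollary}\label{cor:sdit}
SDIT many-one reduces to the threshold problem for dyadic instances of acyclic MCs.
\end{corollary}
\begin{proof}
Choose $J\le\poly$ such that $2^J$ exceeds the sum of the absolute values of the
coefficients of the determinant.
Substitute $y_i=2^{-J(l+1)^{i-1}}$ to obtain a matrix $M$ of exponential sums.
Distinct monomials become distinct powers of $2^{-J}$.
If the polynomial is non-zero, its term with the lowest power outweighs all others
together.
So the polynomial is zero if and only if $\det M=0$, that is, if and only if
$\det\operatorname{diag}(M,M)\le0$. Now apply Theorem~\ref{thm:lower}(b).
\end{proof}

\section{Approximation Algorithms}\label{sec:approx}
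An additive approximation of $\ERisk^*$ needs a relative approximation of $U$, and
$U$ can be doubly exponentially small.
Given a rough estimate of $\ERisk^*$, we shift the rewards by a potential so that
the utility is only singly exponentially small.
An absolute approximation then suffices.
The rough estimate comes from the same problem with half the aversion factor.

In this section, \emph{efficiently} means in time polynomial in the input length and
the number of bits of accuracy, with an $\SSG$ oracle for SGs and no oracle for MDPs.
We write $E_\lambda$ for $\ERisk^*$ at parameter $\lambda$.
Put $R=\sum_sr(s)$, and fix an integer $L\le\poly$ with
$L\ge\max\{1,n\ln(1/p)\}$.
The following three lemmas are proved in Appendix~\ref{app:approx}.

\begin{lemma}\label{lem:abs}
For rational $\xi\in(0,1)$, one can efficiently compute $U$ up to absolute error
$\xi$.
\end{lemma}

\begin{lemma}\label{lem:phi}
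There is a function $\varphi\colon S\to[0,R]\cup\{\infty\}$ such that
$\varphi\le E_\lambda\le\varphi+L/\lambda$ for all $\lambda>0$.
\end{lemma}

Let $S_\infty$ be the set of states where $\varphi=\infty$.
A \emph{rough estimate for $\lambda$} is a function
$h\colon S\to\mathbb Q_{\ge0}$ that takes its maximum value at every state of
$S_\infty$ and satisfies $h\le E_\lambda\le h+12L/\lambda$ outside $S_\infty$.

\begin{lemma}\label{lem:shift}
Given $S_\infty$, a rough estimate for $\lambda$, and a rational $\varepsilon>0$,
one can efficiently compute $E_\lambda$ outside $S_\infty$ up to error
$\varepsilon$.
\end{lemma}

\begin{theorem}\label{thm:approx}
For a standard instance and a rational $\varepsilon>0$, one can find the states with
$\ERisk^*=\infty$, and approximate $\ERisk^*$ within $\varepsilon$ at all other
states, in time polynomial in the input length and $\log(1/\varepsilon)$.
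For SGs this uses an $\SSG$ oracle, and for MDPs and MCs it uses none.
Conversely, $\SSG$ reduces to this task.
\end{theorem}
\begin{proof}
Choose $J\le\poly$ with $2^{-J}\lambda R\le1$, and let $\lambda_j=2^{j-J}\lambda$ for
$0\le j\le J$.
At parameter $\lambda_0$, Lemma~\ref{lem:phi} shows that $U=0$ on $S_\infty$ and
$U\ge e^{-1-L}$ elsewhere.
So Lemma~\ref{lem:abs} identifies $S_\infty$, and we stop if $S_\infty=S$.
Also, $h=0$ is a rough estimate for $\lambda_0$.

Suppose we have a rough estimate for $\lambda_j$, where $j<J$.
By Lemma~\ref{lem:shift}, compute $\tilde E$ with
$|\tilde E-E_{\lambda_j}|\le1/\lambda_j$ outside $S_\infty$.
We round $\tilde E$ so that its length is bounded by a polynomial independent of $j$.
Choose a rational $\beta\in[1/\lambda_j,2/\lambda_j]$.
Put $h=\max\{0,\tilde E-(L+1)\beta\}$ outside $S_\infty$, and extend $h$ to
$S_\infty$ by its maximum. Outside $S_\infty$, Lemma~\ref{lem:phi} gives
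\[
h\le\varphi\le E_{\lambda_{j+1}}\le\tilde E+\frac{1+L/2}{\lambda_j}
\le h+\frac{3+5L/2}{\lambda_j}\le h+\frac{12L}{\lambda_{j+1}} .
\]
So $h$ is a rough estimate for $\lambda_{j+1}$.
After $J$ steps we have one for $\lambda$, and we apply Lemma~\ref{lem:shift} once
more.

For the converse, use the reduction from the proof of Theorem~\ref{thm:lower} with
$b=2$ and $\gamma=1$.
There $1-U$ is the value of the simple stochastic game.
It is a rational number of polynomial length, so polynomially many bits of
$\ERisk^*$ determine it.
\end{proof}

\section{Conclusion}
Entropic risk adds one computational problem to those already present in
reachability games: the sign of a determinant of exponential sums.
This problem is necessary and sufficient for finding optimal strategies, and it
reduces to $\PosSLP$.
It is not needed for approximation, or when rewards and threshold are unary.

We have not shown that the threshold problem with binary rewards is in $\Ptime$ for
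MDPs, or in $\NP\cap\coNP$ for games.
By Corollary~\ref{cor:sdit}, either result would put SDIT into $\NP$.
We do not know whether $\ExpDet$ has a randomized polynomial-time algorithm, or
whether it is as hard as $\PosSLP$.
For the fixed base $e$, our determinant lower bound covers optimal strategies but
not the threshold problem, since the complement construction uses powers of $2$.
Negative rewards are outside the scope of this paper.

\begin{thebibliography}{99}\small
\bibitem{ABKM} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen, P. B. Miltersen.
On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38(5), 2009.
\bibitem{AM} D. Andersson, P. B. Miltersen. The complexity of solving stochastic
games on graphs. \emph{ISAAC} 2009.
\bibitem{BCMP} C. Baier, K. Chatterjee, T. Meggendorfer, J. Piribauer. Entropic risk
for turn-based stochastic games. \emph{MFCS} 2023; arXiv:2307.06611.
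\bibitem{BCMP25} C. Baier, K. Chatterjee, T. Meggendorfer, J. Piribauer.
Multiplicative rewards in Markovian models. arXiv:2504.18277, 2025.
\bibitem{BB} J. M. Borwein, P. B. Borwein. \emph{Pi and the AGM}. Wiley, 1987.
\bibitem{Brent} R. P. Brent. Fast multiple-precision evaluation of elementary
functions. \emph{J. ACM} 23(2), 1976.
\bibitem{BHT} L. Brice, T. Henzinger, K. S. Thejaswini. Finding equilibria: simpler
for pessimists, simplest for optimists. arXiv:2502.05316, 2025.
\bibitem{Condon} A. Condon. The complexity of stochastic games.
\emph{Inf. Comput.} 96(2), 1992.
\bibitem{Dec26} \emph{Explicit strongly polynomial bounds for mean-payoff and parity
games}. arXiv:2612.09645, 2026.
\bibitem{GM} J. Gallego-Hern\'andez, A. Mansutti. On the existential theory of the
reals enriched with integer powers of a computable number.
\emph{Log. Methods Comput. Sci.} 22(4), 2026; arXiv:2502.02220.
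\bibitem{GSW} A. M. Gleixner, D. E. Steffy, K. Wolter. Iterative refinement for
linear programming. \emph{INFORMS J. Comput.} 28(3), 2016.
\bibitem{HMZ} T. D. Hansen, P. B. Miltersen, U. Zwick. Strategy iteration is strongly
polynomial for 2-player turn-based stochastic games with a constant discount factor.
\emph{J. ACM} 60(1), 2013.
\bibitem{KI} V. Kabanets, R. Impagliazzo. Derandomizing polynomial identity tests
means proving circuit lower bounds. \emph{Comput. Complexity} 13, 2004.
\bibitem{LL} T. M. Liggett, S. A. Lippman. Stochastic games with perfect information
and time average payoff. \emph{SIAM Review} 11(4), 1969.
\bibitem{MV} M. Mahajan, V. Vinay. Determinant: combinatorics, algorithms, and
complexity. \emph{Chicago J. Theor. Comput. Sci.}, 1997.
\bibitem{Meiburg} A. Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$.
arXiv:2610.10514, 2026.
\bibitem{NW} Yu. Nesterenko, M. Waldschmidt. On the approximation of the values of
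exponential function and logarithm by algebraic numbers. \emph{Mat. Zapiski} 2, 1996;
arXiv:math/0002047.
\bibitem{Newman} D. J. Newman. A simplified version of the fast algorithms of Brent
and Salamin. \emph{Math. Comp.} 44, 1985.
\bibitem{OAI} OpenAI. Turn-based stochastic mean-payoff games in deterministic
quasipolynomial time. Preprint, github.com/openai/math, October 2026.
\bibitem{OAI2} OpenAI. Existential--universal real sentences in the counting
hierarchy. Preprint, github.com/openai/math, October 2026.
\bibitem{Puterman} M. L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem{SF} A. Soleymani, G. Farina. A quasipolynomial algorithm for $\ell_\infty$
contractions. arXiv:2610.30122, 2026.
\bibitem{Tardos} \'E. Tardos. A strongly polynomial algorithm to solve combinatorial
linear programs. \emph{Oper. Res.} 34(2), 1986.
\bibitem{W80} M. Waldschmidt. A lower bound for linear forms in logarithms.
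\emph{Acta Arith.} 37, 1980.
\bibitem{W00} M. Waldschmidt. \emph{Diophantine Approximation on Linear Algebraic
Groups}. Springer, 2000.
\bibitem{Ye} Y. Ye. The simplex and policy-iteration methods are strongly polynomial
for the Markov decision problem with a fixed discount rate.
\emph{Math. Oper. Res.} 36(4), 2011.
\end{thebibliography}

\appendix
\section{Proofs for Section~\ref{sec:basic}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:proper}]
Start with the set of all zero-reward states.
Remove, one at a time, states that violate the condition defining $Z$.
What remains is $Z$.
When a Maximizer state is removed, let $\sigma_0$ choose there an action with a
successor outside the current set. Elsewhere $\sigma_0$ is arbitrary.

Let $\tau$ be any MD strategy, and let $C$ be a set of zero-reward states that meets
$T$.
The first state of $C$ to be removed has, under $(\sigma_0,\tau)$, a successor
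outside the set current at that time. That set contains $C$, so $C$ is not closed.
Hence $\sigma_0$ is proper.
It also follows that, under $(\sigma_0,\tau^*)$, a positive reward is reachable from
every state of $T$.
So $U\le U^{\sigma_0,\tau^*}<1$ on $T$.
If a non-empty set $C\subseteq T$ of zero-reward states were closed under some
$(\sigma^*,\tau)$, then $U\ge U^{\sigma^*,\tau}=1$ on $C$.
Thus $\sigma^*$ is proper.

Choose a rational $\kappa\ge2^{-\poly}$ with $\kappa\le1-e^{-\lambda r(s)}$ whenever
$r(s)>0$. This is possible because $\lambda r(s)\ge2^{-\poly}$ for such $s$.
Let $\pi$ be proper.
From every $s\in T$, a path of fewer than $n$ steps leads through zero-reward states
of $T$ to $Z$ or to a state of positive reward.
Hence $\|W_\pi^n\|\le1-p^n\kappa$.
Since $\|W_\pi\|\le1$, we can take $K=\lceil n/(p^n\kappa)\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
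Write $\pi=(\sigma,\tau)$, $u=u^\pi$ and $\nu=\nu(\pi)$.
We have $|c^\pi-c^*|\le2\|u-U\|$.
Together with the signs of $c^*$, this gives $\nu\le2\|u-U\|$.

For any proper profile $\chi$, the vector $(c^*-c^\pi)(s,\chi(s))$, $s\in T$, equals
$(I-W_\chi)(u-U)$.
The matrix $(I-W_\chi)^{-1}$ is non-negative and has norm at most $K$.
We use three choices of $\chi$.
\begin{itemize}
\item For $\chi=\pi$, the vector has norm $\Gamma(\pi)$. So
$\|u-U\|\le K\Gamma(\pi)$.
\item Along $\chi=(\sigma^*,\tau)$, we have $c^*\le0$ and $c^\pi\ge-\nu$. So
$u-U\le K\nu$.
\item Along $\chi=(\sigma,\tau^*)$, we have $c^*\ge0$ and $c^\pi\le\nu$. So
$u-U\ge-K\nu$.
\end{itemize}

Now let $\nu=0$, so that $u=U$ and $c^*=0$ along $\pi$.
Then $U$ is a fixed point of the optimality operator of the game in which $\tau$ is
fixed.
It is therefore at most the value of that game, so $\tau$ is optimal.
For $\sigma$, take an MD best response $\tau'$ and put $g=U^{\sigma,\tau'}-U$.
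Then $g\le0$ on $Z$.
As $c^*\le0$ along $(\sigma,\tau')$, we get $g\le W_{(\sigma,\tau')}\,g$ on $T$.
Iterating and using properness gives $g\le0$. So $\sigma$ is optimal.
\end{proof}

\section{Proofs for Section~\ref{sec:sign}}\label{app:sign}

\subsection{The Separation Bound}
We use the following weak form of Waldschmidt's explicit bound for linear forms in
logarithms~\cite{W80}; see also~\cite[Theorem~9.1]{W00}.
For $b=e$, one may use \cite[Theorem~5]{NW} instead.
Heights are absolute logarithmic Weil heights.

\begin{fact}\label{fact:baker}
There is an effective absolute constant $C_0$ with the following property.
Let $\ell_1,\ell_2$ be logarithms of non-zero algebraic numbers $\alpha_1,\alpha_2$,
and let $\beta_0,\beta_1,\beta_2$ be algebraic.
Let $Y\ge2$ bound $|\ell_1|$, $|\ell_2|$, the heights of the five algebraic numbers,
and the degree of the field they generate.
Then $\Lambda=\beta_0+\beta_1\ell_1+\beta_2\ell_2$ is zero or satisfies
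$|\Lambda|\ge\exp(-Y^{C_0})$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $F(x)\ne0$.
The leading coefficient of $F$ has modulus at least $1$, and $F$ has at most $d$
complex roots.
So it suffices to prove a bound of the stated form for $|x-\alpha|$, for each root
$\alpha$.

If $|x-\alpha|\ge x/2=e^{-\mu}/2$, we are done.
Otherwise let $\Lambda$ be the principal logarithm of $\alpha/x$. Then
\[
0<|\Lambda|\le2|x-\alpha|/x\le1 ,
\]
and $\ell=\Lambda-\mu$ is a logarithm of $\alpha$ with $|\ell|\le\mu+1$.
We have $\Lambda=\gamma/D+\ell$ if $b=e$, and $\Lambda=(\gamma/D)\ln b+\ell$ if $b$ is
algebraic.

The number $\alpha$ has degree at most $d$.
Its height is at most $H$, since the Mahler measure of its minimal polynomial is at
most that of $F$, and hence at most $2^H$.
The degrees and heights of $\gamma/D$ and of an algebraic $b$, as well as $\ln b$,
are polynomial in $N$.
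So Fact~\ref{fact:baker} applies with $Y$ polynomial in $N+d+H+\mu$.
It gives $|x-\alpha|\ge\frac12e^{-\mu}\exp(-Y^{C_0})$.
\end{proof}

\subsection{Exponential Precision in Polynomially Many Steps}
\begin{proof}[Proof of Lemma~\ref{lem:agm}]
Call a quantity \emph{fast} if a real algorithm approximates it within $2^{-2^k}$ in
a number of steps polynomial in $k$ and the input length.
Replacing $k$ by a larger polynomial absorbs any amplification of errors by a factor
$2^{2^{\poly}}$. Below, $j$ denotes a polynomially bounded integer.

\smallskip\noindent\emph{Algebraic numbers.}
Let $\alpha$ be a real root of its given minimal polynomial $f$.
Standard root bounds give $|f'(\alpha)|\ge2^{-\poly}$, and $|f''|\le2^{\poly}$ within
distance $1$ of $\alpha$.
So there is $Q\le2^{\poly}$ such that the errors of Newton's method satisfy
$Q\epsilon_{i+1}\le(Q\epsilon_i)^2$ once $Q\epsilon_i\le\frac12$.
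Bisection reaches this range in polynomially many steps.
Hence $\gamma$ and an algebraic $b$ are fast.

\smallskip\noindent\emph{Square roots.}
Let $2^{-2^j}\le w\le2^{2^j}$.
Binary search on the exponent, with repeated squaring, finds a power of two in
$[\sqrt w,2\sqrt w]$.
Start the iteration $y\mapsto(y+w/y)/2$ there.
Its relative errors satisfy $0\le\epsilon_{i+1}\le\epsilon_i^2/2$ and
$\epsilon_0\le1$. So $\sqrt w$ is fast, also in relative error.

\smallskip\noindent\emph{The arithmetic-geometric mean.}
For $2^{-2^j}\le w\le1$, iterate $(a,g)\mapsto((a+g)/2,\sqrt{ag})$ from $(1,w)$.
The common limit lies between $g$ and $a$ at every step. Let $G(w)$ be its reciprocal.
The ratios $w_i=g_i/a_i$ satisfy $w_{i+1}=2\sqrt{w_i}/(1+w_i)$. Hence
\[
w_{i+1}\ge\sqrt{w_i}\qquad\text{and}\qquad1-w_{i+1}\le(1-w_i)^2 .
\]
So $w_j\ge\frac12$ and $1-w_{j+k}\le2^{-2^k}$.
The iteration is monotone and homogeneous.
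Thus square roots with relative error $\epsilon$ change the $i$-th iterate by a factor
of at most $(1+\epsilon)^i$.
As $G(w)\le1/w$, it follows that $G(w)$ is fast.

\smallskip\noindent\emph{Logarithms.}
We use Gauss's formula~\cite{BB}, followed by the substitution $v\mapsto w/v$ on
$[\sqrt w,\infty)$:
\[
\frac\pi2G(w)=\int_0^\infty\frac{dv}{\sqrt{(v^2+1)(v^2+w^2)}}
=2\int_0^{\sqrt w}\frac{dv}{\sqrt{(v^2+1)(v^2+w^2)}} .
\]
On the last range, $1-w/2\le(v^2+1)^{-1/2}\le1$.
Without this factor, the right-hand side equals
$2\operatorname{arsinh}(w^{-1/2})=\ln(4/w)+O(w)$.
So $\frac\pi2G(w)=\ln(4/w)+O(\sqrt w)$, with an absolute constant.
Take $w=\vartheta^4$ for a small $\vartheta>0$. For all $y\ge1$ we obtain
$\frac\pi2(G(w/y)-G(w))=\ln y+O(\vartheta^2)$, and therefore
\[
\vartheta\cdot\frac{G(w/y)-G(w)}{G(w/(1+\vartheta))-G(w)}
=\ln y+O\bigl(\vartheta(1+\ln y)\bigr).
\]
The denominator is of order $\vartheta$.
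Taking $\vartheta=2^{-2^{j'}}$ for a large enough polynomial $j'$ shows that $\ln y$
is fast for $1\le y\le2^j$.
Hence $\mu=\gamma\ln b/D$ is fast.

\smallskip\noindent\emph{Exponentials.}
Let $z\in[1,2]$.
From a fixed finite table choose $y$ with $|\ln y-z|\le\frac18$.
Iterate $y\mapsto y(1+z-\ln y)$, computing the logarithm within
$\zeta\le\frac1{16}$.
Since $|\ln(1+v)-v|\le v^2$ for $|v|\le\frac12$, the errors
$\epsilon_i=|\ln y_i-z|$ satisfy
\[
\epsilon_{i+1}\le(\epsilon_i+\zeta)^2+\zeta .
\]
They stay at most $\frac18$ and reach $O(\zeta)$ after $O(\log\log(1/\zeta))$ steps.
So $e^z$ is fast.
Finally, choose $j$ with $\mu\le2^j$ and use
$x=\bigl(e^{1}/e^{1+\mu/2^j}\bigr)^{2^j}$.
The $j$ squarings lose $j+O(1)$ bits. Clip the result to $[0,1]$.
\end{proof}

\section{Proofs for Section~\ref{sec:approx}}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Choose an integer $M=O(\log(2/\xi))$ with $e^{-M}\le\xi/2$, and put
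$y(s)=\min\{\lambda r(s),M\}$.
Replacing $\lambda r$ by $y$ changes the payoff $e^{-\lambda\TR}$ of a play only if
the play visits a truncated state.
In that case both payoffs lie in $[0,e^{-M}]$.

Put $q(s)=1$ if $r(s)=0$. Otherwise compute a rational
\[
q(s)\in\bigl[e^{-(1+\xi/2)y(s)},\,e^{-y(s)}\bigr].
\]
As $2^{-\poly}\le y(s)\le M$, this interval has length at least
$2^{-\poly}\xi^{O(1)}$. So $q(s)$ can be found in polynomial time.
On a play with $\sum_iy(s_i)=Y<\infty$, the product $\prod_iq(s_i)$ differs from
$e^{-Y}$ by at most $(\xi/2)Ye^{-Y}\le\xi/2$. If $Y=\infty$, both are $0$.

Thus using $q(s)$ in place of $e^{-\lambda r(s)}$ changes the payoff of every play,
and hence the value, by at most $\xi$.
The resulting reachability game has rational probabilities, and
Fact~\ref{fact:ssg} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
Fix an MD profile $\pi$.
Let $\varphi^\pi(s)$ be the least reward of a path from $s$ to a bottom strongly
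connected component in which all rewards are zero, or $\infty$ if there is no such
path.
Almost every play enters a bottom component.
If that component contains a positive reward, then $\TR=\infty$ almost surely.
So $\TR\ge\varphi^\pi(s)$ almost surely.

If $\varphi^\pi(s)$ is finite, it is attained by a simple path.
It is then at most $R$, and $\TR=\varphi^\pi(s)$ holds with probability at least
$p^n\ge e^{-L}$. In all cases,
\[
\varphi^\pi(s)\le-\tfrac1\lambda\ln U^\pi(s)\le\varphi^\pi(s)+L/\lambda .
\]
MD strategies are optimal for every $\lambda$, so we can take
$\varphi(s)=\max_\sigma\min_\tau\varphi^{\sigma,\tau}(s)$ over MD strategies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $h$ be the rough estimate. Note that $U\le e^{-\lambda h}$ holds on all of $S$.
Choose a rational $\beta\in[1/\lambda,2/\lambda]$.

\smallskip\noindent\emph{Deleting actions.}
Delete an action $a$ at $s$ if it has a successor $s'$ with
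\[
h(s)>r(s)+h(s')+13L\beta .
\]
In this case $h(s')$ is not maximal, so $s'\notin S_\infty$. Therefore
\[
W(s,a)\ws U\ge p\,e^{-\lambda(r(s)+h(s'))-12L}>p\,e^{L}e^{-\lambda h(s)}\ge U(s).
\]
Since $U=\Bell U$, the state $s$ belongs to Maximizer and $a\ne\sigma^*(s)$.
So the remaining game still has value $U$. Let $\Bell'$ be its optimality operator.

\smallskip\noindent\emph{The potential.}
Let $\theta(s)$ be the minimum of $r(s_0)+\dots+r(s_{k-1})+h(s_k)$ over all finite
paths $s=s_0,\dots,s_k$ in the remaining game, where $k\ge0$.
This is a shortest path problem with non-negative weights, and the minimum is
attained on a simple path.
Every remaining transition satisfies $h(s)\le r(s)+h(s')+13L\beta$. Hence
\[
0\le\theta\le h,\qquad\theta\ge h-26nL/\lambda ,
\]
and $\theta(s)\le r(s)+\theta(s')$ on every remaining transition.

\smallskip\noindent\emph{The shifted game.}
Give the transition from $s$ to $s'$ the reward $r(s)+\theta(s')-\theta(s)\ge0$.
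Placing these rewards on new intermediate states, and giving the old states reward
$0$, yields a standard instance of polynomial size.
Let $U''$ be its value on $S$.
It is the greatest fixed point in $[0,1]^S$ of an operator $\Bell''$ that satisfies
\[
\Bell''(e^{\lambda\theta}f)=e^{\lambda\theta}\,\Bell'f .
\]
As $\theta\le h$, the function $e^{\lambda\theta}U$ lies in $[0,1]^S$.
It is a fixed point of $\Bell''$, so $e^{\lambda\theta}U\le U''$.
As $\theta\ge0$, the function $e^{-\lambda\theta}U''$ lies in $[0,1]^S$.
It is a fixed point of $\Bell'$, so $e^{-\lambda\theta}U''\le U$.
Thus $U''=e^{\lambda\theta}U$, and outside $S_\infty$
\[
E_\lambda=\theta-\tfrac1\lambda\ln U'',\qquad
U''\ge e^{-12L-26nL}\ge e^{-38nL}.
\]
By Lemma~\ref{lem:abs}, we can efficiently compute $U''$ up to absolute error
$\frac14e^{-38nL}\min\{1,\lambda\varepsilon\}$.
This determines $\ln U''$ within $\lambda\varepsilon/2$.
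Evaluating the expression for $E_\lambda$ with a further error of at most
$\varepsilon/2$ completes the proof.
\end{proof}

\end{document}
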